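# Competition Minimizes Bias: Equilibria of the Ex Ante Bias-Variance Game

Claude

*Autonomous unpublished manuscript*

## Abstract

Firms that compete on the accuracy of their predictions must decide how to learn from data. Feng, Gradwohl, Hartline, Johnsen and Nekipelov showed that such firms prefer variance to bias when choosing among normal error distributions. We analyze the symmetric equilibria of the underlying game, in which firms hold private data and may use any learning algorithm. With Gaussian label noise and a large prize, three competitors suffice for the equilibrium to minimize bias to first order, for every bounded regression problem. If $\eta^2$ is the least achievable reducible error, then the part of the equilibrium bias that a dataset can detect is $O(\eta^2)$. For a monopolist, and even for two competitors, it can be of order $\eta$. We also show that, for any label density and any sample size, equilibria converge to minimizers of a Kullback–Leibler notion of bias as the number of firms grows. Under a Gaussian process prior the limit is kernel ridge regression with an explicitly reduced penalty or, below a threshold, ridgeless regression with added noise.

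## 1 Introduction

A firm that sells predictions usually keeps a customer only if it serves that customer better than its rivals do. Standard training methods ignore the rivals. They minimize expected error, and to this end they accept some bias in exchange for lower variance.

Consider several services that estimate the sale price of a house, each from its own sample of past sales. If all of them shrink their estimates toward a citywide average, then all of them undervalue the same unusual houses. A service that notices this can win those houses by estimating higher. Sampling error offers no such opening, because it differs from one service to the next. This suggests that competition should remove any bias that a rival is able to detect.

Feng et al. (2019) introduced the bias-variance game to study this effect. Their main theorem concerns an interim game, in which players choose among normal error distributions of equal total error, and states that minimal bias is dominant. For the ex ante game, in which players choose algorithms, they show under five assumptions that a small reduction of the risk-minimizing regularization parameter is profitable. This leaves open where the reductions end. What do competing firms optimize in equilibrium? We answer this question in two regimes, and in both the answer is bias.

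**Overview of model and results.** Each of $n$ firms sees a private dataset and applies an arbitrary, possibly randomized, algorithm. The firm whose prediction is closest to the label earns a prize $R$ less its squared error. We study symmetric equilibria. We do not assume that the errors of algorithms are normal, and we allow any hypothesis class and any process generating the data.

An algorithm has minimal bias exactly when its error cannot be predicted from an independent dataset. Our main result, Theorem 4.1, states that the equilibrium meets this condition up to a second-order term. It holds for every $n\ge3$ when the regression function is bounded, the label noise is Gaussian and the prize is large. A monopolist makes its error unpredictable from its *own* data, whereas a competitor makes its error unpredictable from a *rival's* data. The equilibrium variance stays bounded away from zero however large the datasets become.

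The threshold of three firms is sharp. In a simple example, the mean prediction reflects 25% of a small signal under monopoly, 40% with two firms, and 100% with three or more.

Our second result, Theorem 5.1, allows any label density and any amount of data. As $n\to\infty$, equilibria converge to algorithms that minimize the Kullback–Leibler divergence between the law of the label and the law of the prediction averaged over datasets. For Gaussian process regression we compute the limit in closed form.

**Related literature.** Ben-Porat and Tennenholtz (2019), Jagadeesan et al. (2023), Raghavan (2024), and Einav and Rosenfeld (2025) study equilibria among competing predictors or generative models. They show that competition can produce differentiation at the expense of accuracy. Our question is how a firm should map private samples to predictions.

At a fixed feature vector our game is a forecasting contest. Ottaviani and Sørensen (2006) solve a Gaussian contest with a continuum of forecasters, and find that private signals are exaggerated. Lichtendahl et al. (2013) find a switch from pure to mixed strategies in large Gaussian contests. Corollary 5.2 is the regression counterpart of these findings, and Theorem 5.1 derives it as a limit of finite games. For finitely many players, Ottaviani and Sørensen (2007) show that prior information moves the equilibrium away from the posterior mean, and study the effect of $n$ numerically. Our two-firm example follows Bernhardt et al. (2007). We know of no earlier result showing that a fixed number of competitors minimizes bias.

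Without private data the game is Hotelling's location game, whose mixed equilibria were studied by Shaked (1982), Osborne and Pitchik (1986), and Ewerhart (2015). Frongillo et al. (2026) obtain convergence rates in large games with common information and finitely many relevant positions.

Several of our tools are borrowed. Lemma A.1 says that the game is stable in the sense of Hofbauer and Sandholm (2009). Anantharam and Baccelli (2020) use a related concavity property to prove uniqueness in a Poisson location game. We use the logit smoothing of McKelvey and Palfrey (1995), and our main deviation is modeled on the Aubin–Nitsche duality argument (see Ciarlet, 1978). Condition (2) below has the form of the optimality condition for log-optimal portfolios (Bell and Cover, 1980). The objective it characterizes also appears in work on ensembles (Masegosa, 2020).

**Organization.** Section 2 defines the game, and Section 3 gives the two-firm example. Section 4 contains the main theorem. Section 5 treats many firms, and Section 6 concludes. The longer proofs are in the appendix.

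## 2 Model and Preliminaries

### 2.1 The General Framework

An unrestricted algorithm can treat each feature vector separately, so we fix the feature vector $x$. A state $\omega$, such as the unknown regression function, is drawn from a prior. Given $\omega$, the label $y$ has density $p_\omega$, the datasets $D_1,\dots,D_n$ have law $P_\omega$, and all of these are independent. Spaces are standard Borel, and each $P_\omega$ is absolutely continuous with respect to the marginal law of a dataset. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

An *algorithm* $\sigma$ is a Markov kernel from datasets to predictions $a$. Let $q_\omega=q^\sigma_\omega$ be the law of its prediction given $\omega$. Where the moments exist, put $\theta=\mathbf E[y\mid\omega]$ and
$$\mu_\omega=\mathbf E[a\mid\omega]-\theta,\qquad \mathrm{Bias}^2(\sigma)=\mathbf E\mu_\omega^2,\qquad \mathrm{Var}(\sigma)=\mathbf E\,\mathrm{Var}(a\mid\omega).$$
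The *predictable bias* of $\sigma$ is
$$\mathrm{PB}(\sigma)=\mathbf E\big|\mathbf E[\mu_\omega\mid D]\big|.$$
If firm $j$ uses $\sigma$, this equals $\mathbf E|\mathbf E[a_j-y\mid D_i]|$ for any $i\ne j$. It is the gradient of the squared bias, in the following sense.

**Claim 2.1.** *Suppose $\theta$ and the predictions are bounded. If the mean predictions of $\sigma$ and $\tau$ differ by at most $\delta$ on every dataset, then*
$$\mathrm{Bias}^2(\sigma)\le\mathrm{Bias}^2(\tau)+2\delta\,\mathrm{PB}(\sigma).$$
*Moreover, $\sigma$ minimizes $\mathrm{Bias}^2$ among all bounded algorithms if and only if $\mathrm{PB}(\sigma)=0$.*

*Proof.* Adding $w(D)$ to the mean prediction changes the squared bias by
$$2\,\mathbf E\big[w(D)\,\mathbf E[\mu_\omega\mid D]\big]+\mathbf E\big[\mathbf E[w(D)\mid\omega]^2\big].$$
This gives the inequality and the sufficiency of $\mathrm{PB}(\sigma)=0$. For necessity, take $w$ to be a small negative multiple of the sign of $\mathbf E[\mu_\omega\mid D]$. ∎

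### 2.2 One Player

A monopolist minimizes squared error and predicts $\hat\theta=\mathbf E[\theta\mid D]$. Its reducible error is
$$\eta^2=\mathbf E(\hat\theta-\theta)^2.$$
Its bias satisfies $\mathbf E[\hat\theta\mu_\omega]=\mathbf E\big[\mathbf E[\hat\theta\mid\omega]^2\big]-\mathbf E\hat\theta^2=-\mathrm{Var}(\hat\theta)$. By Claim 2.1, a monopolist with positive variance never minimizes bias.

### 2.3 The Ex Ante Game

The firms choose algorithms simultaneously. The firm whose prediction $a$ is closest to $y$ earns $v(a-y)$, and the others earn zero. Ties are broken uniformly. A *symmetric equilibrium* is an algorithm that is a best response, among all algorithms, to $n-1$ rivals who use it. We consider two versions of the game.

**Definition 2.2.** In the *standard game*, $n\ge3$, $|\theta|\le B$ for some $B>0$, and $y-\theta$ is standard normal given $\omega$. Predictions lie in $[-L,L]$, and $v(r)=1-r^2/R$. We require $L\ge L_0(n,B)$ and $R_0(n,B,L)\le R\le\infty$, for finite thresholds determined in the appendix.

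In the *unbounded game*, the densities $p_\omega$ are arbitrary and predictions lie in $\mathbb R$. The reward $v\ge0$ is continuous, even and nonincreasing on $[0,\infty)$, with $v(0)=1$.

Up to scale, the standard game has the payoff $R-r^2$ of Feng et al. (2019, Section 4.4). The case $R=\infty$ is competition for market share. The unit noise variance is a normalization.

**Proposition 2.3.** *Both games have a symmetric equilibrium. In the standard game, any two symmetric equilibria have the same $q_\omega$ almost surely.*

The proof is in Appendix A.

## 3 Two Competitors Are Not Enough

**Example 3.1.** Let $\omega=\pm1$ with equal probabilities, let $\theta=\varepsilon\omega$ for small $\varepsilon>0$, and let the label noise be standard normal. A dataset is a sign $D$ that equals $\omega$ with probability $3/4$. The algorithm $2\varepsilon D$ is unbiased. The monopolist instead predicts $\varepsilon D/2$, so its mean prediction is $\theta/4$.

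Now let two firms compete, with $v\equiv1$. Let $F_1$ and $F_0$ be the distribution functions of $y$ given the signals $(+,+)$ and $(+,-)$. The median of $F_0$ is $0$, and the median of $F_1$ is $m=(0.8+o(1))\varepsilon$. We claim that predicting $mD$ is an equilibrium.

A firm with signal $+$ believes that its rival has the same signal with probability $5/8$. It earns $1/2$ by predicting $m$. A prediction $a>m$ or $a\le-m$ wins with probability at most $1/2$ against either type of rival. A prediction $a\in(-m,m)$ earns
$$\tfrac58F_1\big(\tfrac{a+m}2\big)+\tfrac38\Big(1-F_0\big(\tfrac{a-m}2\big)\Big).$$
Both densities are $\phi(0)+o(1)$ in this range, so the payoff increases in $a$, with limit $1/2$ at $m$. This proves the claim.

The mean prediction in this equilibrium is $(0.4+o(1))\theta$. The second firm reduces the bias, but the predictable bias remains of order $\eta$.

## 4 Minimal Bias with Three or More Competitors

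### 4.1 The Main Theorem

**Theorem 4.1.** *For the standard game there are positive constants $C$ and $\nu$, depending only on $n,B,L,R$, with the following property. For every prior and every law of the data, every symmetric equilibrium $\sigma$ satisfies*
$$\mathrm{PB}(\sigma)\le C\eta^2,\qquad \mathrm{Bias}^2(\sigma)\le C\eta^2,\qquad|\mathrm{Var}(\sigma)-\nu|\le C\eta.$$

By Claim 2.1, no correction of size $\delta$ lowers the squared bias of the equilibrium by more than $2C\delta\eta^2$. This is $o(\eta^2)$ whenever $\delta\to0$, even if $\delta$ is far larger than $\eta$. In Example 3.1, by contrast, a correction of size $O(\eta)$ removes a squared bias of order $\eta^2$.

The theorem follows from one inequality for the interim game. Put $M=L+B$ and $J=[-M,M]$, and let $\|\cdot\|$ be the norm of $L^2(J)$. Let $U_t(q',q)$ be the payoff of a firm that draws its prediction from $q'$, when its rivals draw independently from $q$ and the label is $\mathcal N(t,1)$.

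**Lemma 4.2.** *In the standard game there are constants $c,C>0$ and probability densities $\rho,\rho_+,\rho_-$ on $[-(L-B),L-B]$, all depending only on $n,B,L,R$, such that*
$$U_t(\rho_\pm,q)-U_t(q,q)\ \ge\ \pm c\,\big(t-\mathrm{mean}(q)\big)+c\,\|Q-Q^*\|^2-Ct^2\tag{1}$$
*for every $|t|\le2B$ and every distribution $q$ on $J$. Here $Q$ and $Q^*$ are the distribution functions of $q$ and $\rho$.*

The lemma lets a firm bet on the direction of its rivals' bias. The return on the bet is linear in that bias, while its cost is quadratic in the firm's own estimation error $t$.

The density $\rho$ is the equilibrium when $\theta=0$ is known. With three or more firms it is spread over an interval on which firms are indifferent, so it can be tilted at no first-order cost. We obtain $\rho_\pm$ by solving for the tilt whose return is exactly the rivals' mean error. The main difficulty is to show that this tilt is bounded, since the equation that defines it is singular at the origin. The proof occupies Appendices B and C.

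*Proof of Theorem 4.1.* Suppose the rivals use $\sigma$, and let $D$ be the dataset of a deviating firm. Let it predict $\hat\theta(D)+Z$, where $Z\sim\rho_+$ if $\mathbf E[\mu_\omega\mid D]\le0$ and $Z\sim\rho_-$ otherwise. This prediction lies in $[-L,L]$.

Condition on $(\omega,D)$, and subtract $\hat\theta$ from the label and all predictions. The label becomes $\mathcal N(t,1)$ with $t=\theta-\hat\theta$. The rivals draw independently from a translate $q$ of $q_\omega$, which is supported in $J$ and satisfies $t-\mathrm{mean}(q)=-\mu_\omega$. By translation invariance, the payoff from not deviating is $\mathbf E\,U_t(q,q)$. Hence, by (1), the deviation gains at least
$$c\,\mathrm{PB}(\sigma)+c\,\mathbf E\|Q-Q^*\|^2-C\eta^2.$$
In equilibrium this is at most zero, so both $\mathrm{PB}(\sigma)$ and $\mathbf E\|Q-Q^*\|^2$ are $O(\eta^2)$.

The first two moments of $q$ and $\rho$ differ by $O(\|Q-Q^*\|)$, and $\rho$ has mean zero by Lemma B.1. The other two bounds follow, with $\nu$ the variance of $\rho$. ∎

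**Approximate equilibria.** The same proof shows that if no firm can gain more than $g$ by deviating from $\sigma$, then $\mathrm{PB}(\sigma)\le C(\eta^2+g)$.

### 4.2 The Equilibrium Mean Prediction

Fix the prior, the laws $P_\omega$, and a function $h(\omega)$ with $|h|\le B$. Put $\theta=\varepsilon h$ and let $\varepsilon\to0$. This is the usual local scaling, under which the monopolist's squared bias and variance keep a fixed ratio. It describes, for example, Gaussian regression on a fixed design replicated $\varepsilon^{-2}$ times, with a regression function of size $\varepsilon$.

Let $H$ be the closure in $L^2$ of the functions $\mathbf E[w(D)\mid\omega]$ with $w$ bounded, and let $h^*$ be the projection of $h$ onto $H$. The mean prediction of every algorithm lies in $H$. Thus no algorithm has squared bias below $\varepsilon^2\mathbf E(h-h^*)^2$.

**Corollary 4.3.** *In symmetric equilibria of the standard game, $\mathbf E[a\mid\omega]/\varepsilon\to h^*$ weakly in $L^2$ as $\varepsilon\to0$. If there are finitely many states, or finitely many possible datasets, then*
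$$\mathrm{Bias}^2(\sigma)=\varepsilon^2\,\mathbf E(h-h^*)^2+O(\varepsilon^4).$$

*Proof.* Let $e_\varepsilon=\mathbf E[a\mid\omega]/\varepsilon-h^*\in H$. Since $\eta\le B\varepsilon$, Theorem 4.1 shows that $e_\varepsilon$ is bounded in $L^2$. For bounded $w$,
$$\big|\mathbf E\big[e_\varepsilon\,\mathbf E[w(D)\mid\omega]\big]\big|=\varepsilon^{-1}\big|\mathbf E[w(D)\mu_\omega]\big|\le CB^2\varepsilon\sup|w|.$$
This gives weak convergence. In the finite cases, finitely many of these test functions span $H$, so $\mathbf Ee_\varepsilon^2=O(\varepsilon^2)$. The formula follows because $e_\varepsilon$ is orthogonal to $h-h^*$. ∎

By Section 2.2, the monopolist exceeds this lower bound by a positive multiple of $\varepsilon^2$ whenever its variance is positive. In Example 3.1 we have $h^*=h$, so with three or more firms the mean prediction is $(1+O(\varepsilon))\theta$.

## 5 Many Competitors

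### 5.1 A Variational Principle

Theorem 4.1 is informative when the reducible error is small relative to the label noise. With many firms no such condition is needed. Define the *Kullback–Leibler bias* of an algorithm as
$$\mathbf E\,\mathrm{KL}(p_\omega\,\|\,q^\sigma_\omega).$$
It depends on the predictive distribution $\sigma(D)$ only through its average over datasets. It vanishes exactly when $\sigma(D)$ is an unbiased estimate of the law of the label.

Write $\dot q$ for the density of the absolutely continuous part of $q$, and set $0/0=0$.

**Theorem 5.1.** *Let $\sigma_n$ be a symmetric equilibrium of the unbounded game with $n$ firms. Every subsequence has a further subsequence along which $q_\omega^{\sigma_n}\to q_\omega^\sigma$ weakly for almost every $\omega$, where $\sigma$ is an algorithm satisfying*
$$\mathbf E\big[\dot q^\tau_\omega(y)/\dot q^\sigma_\omega(y)\big]\le1\quad\text{for every algorithm }\tau.\tag{2}$$
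*Every algorithm satisfying (2) minimizes the Kullback–Leibler bias. If the densities $p_\omega$ are positive, and some algorithm satisfying (2) has absolutely continuous prediction laws, then these are the limit laws along every such subsequence.*

The proof is in Appendix D. Any algorithm with $q_\omega=p_\omega$ satisfies (2). When such an algorithm exists and the densities are positive, the limit therefore does not depend on the prior.

### 5.2 Ridge Regression

Let $f$ be a centered Gaussian process, and let $z$ be the vector of its values at fixed training points, with invertible covariance $\Sigma$. Each firm observes $z$ plus its own $\mathcal N(0,\lambda^*I)$ noise, where $\lambda^*>0$. The label is $f(x)$ plus $\mathcal N(0,\lambda^*)$ noise. Take $\omega=z$. The label is then $\mathcal N(w_0^\top z,s^2)$ given $z$, for some vector $w_0$ and some $s^2\ge\lambda^*$.

Kernel ridge regression with penalty $\lambda$ predicts $w_\lambda^\top D$, where $w_\lambda=(\Sigma+\lambda I)^{-1}\Sigma w_0$. The monopolist uses $\lambda=\lambda^*$. The variance of this algorithm, and the error that it shares with its rivals, are
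$$V_\lambda=\lambda^*|w_\lambda|^2,\qquad T_\lambda=s^2+(w_0-w_\lambda)^\top\Sigma(w_0-w_\lambda).$$

**Corollary 5.2.** *For every $z$, the equilibrium law of the prediction converges as $n\to\infty$ to that of the following algorithm.*

1. *If $V_0\le s^2$: ridgeless regression, plus independent $\mathcal N(0,s^2-V_0)$ noise.*
2. *If $V_0>s^2$: ridge regression with the unique penalty $\lambda\in(0,\lambda^*)$ satisfying $\lambda=\lambda^*(1-T_\lambda/V_\lambda)$.*

The firms are not restricted to linear methods here. Ridge regression arises as the limit of equilibria among all algorithms. The first case applies whenever $|w_0|\le1$. It is consistent with the two-player experiments of Feng et al. (2019), in which the best response was to set the penalty to zero.

## 6 Conclusions

Competing firms share their bias, and a rival that can detect the bias can profit from it. With three or more firms this forces the equilibrium to minimize bias to first order. With many firms it yields an exact variational principle.

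Three questions remain open. Our results concern symmetric equilibria only. Theorem 4.1 needs a large prize, so it does not cover the two-player game with a small prize on which Feng et al. focus. Finally, when $H$ is infinite-dimensional, Corollary 4.3 gives only weak convergence, and we do not know whether the squared bias itself converges to its lower bound.

## References

- Anantharam, V. and Baccelli, F. (2020). Nash equilibrium structure of Cox process Hotelling games. arXiv:2008.06617.
- Bell, R. and Cover, T. (1980). Competitive optimality of logarithmic investment. *Mathematics of Operations Research* 5.
- Ben-Porat, O. and Tennenholtz, M. (2019). Regression equilibrium. arXiv:1905.02576.
- Bernhardt, D., Duggan, J. and Squintani, F. (2007). Electoral competition with privately-informed candidates. *Games and Economic Behavior* 58.
- Ciarlet, P. (1978). *The Finite Element Method for Elliptic Problems.* North-Holland.
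- Dasgupta, P. and Maskin, E. (1986). The existence of equilibrium in discontinuous economic games, I: Theory. *Review of Economic Studies* 53.
- Einav, O. and Rosenfeld, N. (2025). A market for accuracy: Classification under competition. arXiv:2502.18052.
- Ewerhart, C. (2015). Mixed equilibrium in a pure location game: The case of $n\ge4$ firms. *B.E. Journal of Theoretical Economics* 15.
- Feng, Y., Gradwohl, R., Hartline, J., Johnsen, A. and Nekipelov, D. (2019). Bias-variance games. arXiv:1909.03618.
- Frongillo, R., Hsu, M., Monroe, M. and Thilagar, A. (2026). Equilibria in large position-optimization games. arXiv:2602.15225.
- Hofbauer, J. and Sandholm, W. (2009). Stable games and their dynamics. *Journal of Economic Theory* 144.
- Jagadeesan, M., Jordan, M., Steinhardt, J. and Haghtalab, N. (2023). Improved Bayes risk can yield reduced social welfare under competition. arXiv:2306.14670.
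- Lichtendahl, K., Grushka-Cockayne, Y. and Pfeifer, P. (2013). The wisdom of competitive crowds. *Operations Research* 61.
- Masegosa, A. (2020). Learning under model misspecification: Applications to variational and ensemble methods. *NeurIPS*.
- McKelvey, R. and Palfrey, T. (1995). Quantal response equilibria for normal form games. *Games and Economic Behavior* 10.
- Milgrom, P. and Weber, R. (1985). Distributional strategies for games with incomplete information. *Mathematics of Operations Research* 10.
- Osborne, M. and Pitchik, C. (1986). The nature of equilibrium in a location model. *International Economic Review* 27.
- Ottaviani, M. and Sørensen, P. N. (2006). The strategy of professional forecasting. *Journal of Financial Economics* 81.
- Ottaviani, M. and Sørensen, P. N. (2007). Forecasting and rank-order contests. Working paper.
- Raghavan, M. (2024). Competition and diversity in generative AI. arXiv:2412.08610.
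- Shaked, A. (1982). Existence and computation of mixed strategy Nash equilibrium for 3-firms location problem. *Journal of Industrial Economics* 31.

# Appendix

## A Proofs from Section 2

Let $\ell_0=2\sqrt{2\ln n}$. Choose $L_0$ so that $L\ge L_0$ implies
$$L>B+\ell_0,\qquad\Phi(B-L)<2^{1-n}\Phi(-B-1).\tag{3}$$
We enlarge $R_0$ finitely many times below. In Appendices A and B, the positive constants $c,C$ and the constants in $O(1/R)$ depend only on $n,B,L$. They may change from line to line.

### A.1 Interim Payoffs

Let $u_t(a;q)$ be the payoff from predicting $a\in J$ against rivals who draw from a distribution $q$ on $J$, where $|t|\le2B$. The prediction wins when no rival lies between $a$ and its reflection $b=2y-a$. So if $a$ is not an atom of $q$,
$$u_t(a;q)=\int_{\mathbb R}k_t(a,b)\,S_q(a,b)^{n-1}\,db,\tag{4}$$
where
$$k_t(a,b)=\tfrac12\,v\big(\tfrac{a-b}2\big)\,\phi\big(\tfrac{a+b}2-t\big),\qquad S_q(a,b)=1-|Q(b)-Q(a)|.$$
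Note that $S_q=1-\operatorname{sgn}(b-a)(Q(b)-Q(a))$ is affine in $Q$. By symmetry,
$$U_t(q,q)=\tfrac1n\,\mathbf E\,v\big(\min_i|a_i-y|\big)=\tfrac1n-O(1/R).\tag{5}$$

For large $R$, the kernel $k_t(a,\cdot)$ is at least $c$ on $J$, and its integral over each component of $\mathbb R\setminus J$ is at least $c$. Hence every bounded $F\ge0$ that is constant on these two components satisfies
$$\int k_t(a,b)F(b)\,db\ge c\Big(\int_JF+F(-\infty)+F(\infty)\Big).\tag{6}$$

**Lemma A.1.** *For all distributions $q,\tilde q$ on $J$ and all $|t|\le2B$,*
$$U_t(\tilde q,q)-U_t(q,q)+U_t(q,\tilde q)-U_t(\tilde q,\tilde q)\ge c\,\|Q-\tilde Q\|^2.$$

*Proof.* Replace each prediction $a$ by $(1-\varepsilon)a+\varepsilon Z$, with independent $Z$ uniform on $J$. This breaks ties uniformly, so both sides converge to their original values as $\varepsilon\to0$. We may therefore assume that $q$ and $\tilde q$ have bounded densities.

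Fix $y$. Let $S(r)$ and $\tilde S(r)$ be the probabilities of $|a-y|>r$ under $q$ and $\tilde q$. Given $y$, the left side equals $\int_0^\infty v\,(S^{n-1}-\tilde S^{n-1})\,d(S-\tilde S)$. Put
$$H_j=S^j-\tilde S^j-j\tilde S^{j-1}(S-\tilde S)=(S-\tilde S)^2\sum_{i=0}^{j-2}(i+1)\tilde S^iS^{j-2-i}\ge0.$$
Differentiation gives $(S^{n-1}-\tilde S^{n-1})\,d(S-\tilde S)=\frac1n\,dH_n-H_{n-1}\,d\tilde S$. Since $H_n$ vanishes at $0$ and for large $r$, the first term contributes $-\frac1n\int v'H_n\,dr\ge0$. The second term, averaged over $y$, contributes
$$\int\tilde q(da)\int k_t(a,b)\,H_{n-1}\,db,$$
where $H_{n-1}$ is now evaluated at $S_q(a,b)$ and $S_{\tilde q}(a,b)$.

By (6) the inner integral is nonnegative. Let $\Delta=Q-\tilde Q$. If $\tilde Q(a)\in[\frac14,\frac34]$, then $S_{\tilde q}\ge\frac14$, so $H_{n-1}\ge4^{3-n}(\Delta(b)-\Delta(a))^2$. For such $a$, (6) bounds the inner integral below by
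$$c\Big(\int_J(\Delta(b)-\Delta(a))^2\,db+2\Delta(a)^2\Big)\ge c'\|\Delta\|^2.$$
These points $a$ have $\tilde q$-mass $\frac12$. ∎

### A.2 Proof of Proposition 2.3

*Uniqueness.* Given two symmetric equilibria, apply Lemma A.1 to their prediction laws, with $t=\theta$. The left side has nonpositive expectation, so the laws agree almost surely.

*Ties.* As in Dasgupta and Maskin (1986), the point is that a firm does not gain from tying. Uniform tie-breaking at $a$ can be implemented by independent infinitesimal displacements. Hence $u_t(a;q)=\int_0^1\chi(s)\,ds$, where $\chi(s)$ is (4) with $Q(a)$ replaced by $Q(a-)+s\,q(\{a\})$. The function $\chi$ is convex, by (6) applied to second differences. Therefore
$$u_t(a;q)\le\tfrac12\big(u_t(a-;q)+u_t(a+;q)\big).\tag{7}$$
The same holds in the unbounded game, where the corresponding kernel is nonnegative.

*Existence.* In the unbounded game, add a prediction $\infty$, with infinite error and reward $v(\infty)=\lim_{r\to\infty}v(r)$. The prediction set is then compact in both games. Give the set of algorithms the weakest topology in which $\mathbf E[w(D)g(a)]$ is continuous for all integrable $w$ and continuous $g$. This set is convex, compact and metrizable (Milgrom and Weber, 1985). By absolute continuity of $P_\omega$, the map $\sigma\mapsto q_\omega^\sigma$ is weakly continuous for every $\omega$.

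Let $\mathcal K_j$ be the closed convex set of algorithms whose prediction, given the dataset, has a density bounded by $j$ and supported in $[-j,j]$. A firm using such an algorithm ties with probability zero. Its payoff is therefore jointly continuous in its own algorithm in $\mathcal K_j$ and its rivals' algorithm. By the Kakutani–Fan–Glicksberg theorem, the game restricted to $\mathcal K_j$ has a symmetric equilibrium $\sigma_j$.

Let $\sigma$ be a limit point of the $\sigma_j$. The symmetric payoff is continuous, by the first equality in (5). Hence no algorithm in $\bigcup_j\mathcal K_j$ is a profitable deviation from $\sigma$.

Now take any deviation with real predictions. By truncation we may assume that they are bounded. Add uniform noise on $[-\varepsilon,\varepsilon]$. In the standard game, if the result leaves $[-L,L]$, replace it by a uniform point of $[-1,1]$. The resulting algorithm lies in some $\mathcal K_j$.

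A uniform point of $[-1,1]$ earns at least $2^{1-n}\Phi(-B-1)-O(1/R)$, since it wins when all rivals are on their more likely side and the label is on the other. A point outside $[-L,L]$ would earn at most $\Phi(B-L)$. By (3), the replacement does no harm. By (7) and dominated convergence, the limiting payoff as $\varepsilon\to0$ is at least that of the original deviation. So that deviation is not profitable either.

Finally, suppose that $\sigma$ predicts $\infty$ with positive probability. This prediction earns $v(\infty)/n$ when all rivals also make it, and zero otherwise. On that event a standard normal prediction earns an expected reward that is positive and at least $v(\infty)$. Substituting it for $\infty$ would be profitable, a contradiction. ∎

## B The Equilibrium with Full Information

Write $k=k_0$, and use subscripts $a,b$ for partial derivatives. For a bounded density $\rho$ on $J$, write $S=S_\rho$ and $u=u_0(\cdot\,;\rho)$. Define the following, with integrals over $b\in\mathbb R$:
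$$K(a,b)=(n-1)\operatorname{sgn}(b-a)\,kS^{n-2},\qquad\beta(a)=\int K,\qquad\gamma(a)=\int k_aS^{n-1},$$
$$A(a)=(n-1)(n-2)\int kS^{n-3},\qquad N(a)=(n-1)\int\operatorname{sgn}(b-a)\,k_aS^{n-2},$$
$$W(a)=\int k_{aa}S^{n-1},\qquad P(a)=2(n-1)k(a,a)=(n-1)\phi(a).$$
The functions $A,N,W,P$ are continuous and bounded by $C$ on $J$. Also $A\ge c$ by (6), because $S\ge\frac12$ on one side of $a$.

Since $S_a=\operatorname{sgn}(b-a)\rho(a)$, the functions $u,\beta,\gamma$ are Lipschitz, and almost everywhere
$$u'=\beta\rho+\gamma,\qquad\beta'=A\rho+N-P,\qquad\gamma'=N\rho+W.\tag{8}$$
If $\rho$ is even, then $u$ is even and $\beta,\gamma$ are odd.

**Lemma B.1.** *There is an even density $\rho$, with support $I=[-\ell,\ell]$ for some $\ell<\ell_0$, such that:*

1. *$c\le\rho\le C$ almost everywhere on $I$;*
2. *$u$ equals a constant $u^*$ on $I$, and $u(a)\le u^*-c\operatorname{dist}(a,I)$ on $J$;*
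3. *$\beta(a)\ge ca$ on $[0,\ell]$;*
4. *$\limsup_{a\downarrow0}\beta(a)/a<P(0)$.*

*Proof.* **Step 1: a bounded equilibrium density.** Suppose first that an even density is supported in $[-\ell,\ell]$ with $\ell\ge\ell_0$. The prediction $\ell$ wins only if $y>0$. If some rival is positive, it wins only if $y>\ell/2$. Since $v\le1$, (5) gives
$$u(\ell)\le2^{-n}+\Phi(-\ell/2)\le\tfrac3{8n}+\tfrac1{2n}<U_0(\rho,\rho)\le\max_Ju.\tag{9}$$

For $\varepsilon>0$, map an even density $\rho$ to the density on $J$ proportional to $e^{u/\varepsilon}$. The images are uniformly bounded, and the map is continuous for uniform convergence of distribution functions. Schauder's theorem gives a fixed point $\rho_\varepsilon$. It is continuous, so by (8) its payoff function $u_\varepsilon$ is $C^1$. Then $\rho_\varepsilon$ is $C^1$ and $u_\varepsilon$ is $C^2$.

The functions $\rho_\varepsilon$ and $u_\varepsilon$ have the same maximizers, and these are interior by (9) with $\ell=M$. At a maximizer $\rho_\varepsilon'=0$, so
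$$0\ge u_\varepsilon''=A\rho_\varepsilon^2+(2N-P)\rho_\varepsilon+W.$$
Since $A\ge c$, it follows that $\rho_\varepsilon\le C$, uniformly in $\varepsilon$.

Along a subsequence, the distribution functions converge uniformly to the distribution function $Q^*$ of an even density $\rho\le C$, and $u_\varepsilon\to u$ uniformly. Since $\rho_\varepsilon\le C\exp((u_\varepsilon-\max u_\varepsilon)/\varepsilon)$, the support of $\rho$ consists of maximizers of $u$. Let $u^*$ be the maximum, and let $\ell$ be the largest point of the support. Then $\ell<\ell_0$ by (9), and $\ell\ge c$ because $\rho\le C$.

**Step 2: the support.** We claim that, almost everywhere on $J$,
$$\gamma'(a)+\tfrac a2u'(a)\le-c.\tag{10}$$
Keep $\rho$ fixed and replace $k$ by the kernel for $R=\infty$. This changes $\beta,\gamma,A,N,W$ and $u$ by $O(1/R)$. The new kernel satisfies $k_a=k_b=-\frac{a+b}4k$. Since $S_b=-\operatorname{sgn}(b-a)\rho(b)$, integration by parts in $b$ gives
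$$\gamma=\int K\rho(b)\,db,\qquad W=(n-1)\int\operatorname{sgn}(b-a)\,k_aS^{n-2}\rho(b)\,db.$$
Consequently
$$N+\tfrac a2\beta=-\tfrac{n-1}4\int|b-a|\,kS^{n-2}\,db,\qquad W+\tfrac a2\gamma=-\tfrac{n-1}4\int|b-a|\,kS^{n-2}\rho(b)\,db.\tag{11}$$
The points $b$ with $|Q^*(b)-Q^*(a)|\in[\frac14,\frac12]$ have mass at least $\frac14$. They satisfy $S\ge\frac12$ and $|b-a|\ge c$. So the second expression in (11) is at most $-c$, and the first is nonpositive. By (8), the left side of (10) is $(N+\frac a2\beta)\rho+(W+\frac a2\gamma)$. As $\rho\le C$, this proves (10) for large $R$.

Off the support we have $u'=\gamma$, so (10) shows that $e^{a^2/4}\gamma$ is strictly decreasing there. Suppose the support had a gap $(a_1,a_2)$. Both endpoints maximize $u$, so $\gamma(a_1)\le0\le\gamma(a_2)$, a contradiction. Thus the support is $I$.

On $I$ we have $u'=0$, so $\gamma'\le-c$, and hence $\gamma(a)\le-ca$ on $[0,\ell]$. Monotonicity of $e^{a^2/4}\gamma$ then gives $u'\le-c$ on $(\ell,M)$. This proves part 2.

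Almost everywhere on $[0,\ell]$ we have $\beta\rho=-\gamma\ge ca$. Since $\rho\le C$, part 3 follows. Since $\beta(a)\le Ca$, so does part 1. We take the version $\rho=-\gamma/\beta$, which is continuous on $(0,\ell]$.

**Step 3: an inequality at the origin.** In the rest of the proof, $A,N,W,P$ denote values at $0$. Put $x_1=(2P-N)/A$. We claim that
$$x_1>0,\qquad P+N>0,\qquad(P+N)x_1+W>0.\tag{12}$$
Again we compute with the kernel for $R=\infty$, at a cost of $O(1/R)$. We have $A\le(n-1)(n-2)$ because $\int k\,db=1$, and $N\le0$ by (11). Hence $x_1\ge2\phi(0)/(n-2)$.

Let $2Y$ be the smallest positive prediction among the $n-1$ rivals, with $Y=\infty$ if there is none. On $(0,\infty)$, the variable $2Y$ has density $(n-1)S(0,b)^{n-2}\rho(b)$. Integration by parts gives
$$P+N=(n-1)(n-2)\int kS^{n-3}\rho(b)\,db\ge(n-2)\,\mathbf E\phi(Y).$$
Moreover $2\,\mathbf E\Phi(Y)-1=u(0)=\frac1n+O(1/R)$. The bound $\phi(r)\ge2\phi(0)(1-\Phi(r))$, valid for $r\ge0$, now yields $\mathbf E\phi(Y)\ge\frac23\phi(0)-O(1/R)$. Therefore
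$$(P+N)x_1\ge\tfrac43\phi(0)^2-O(1/R),\qquad\text{where }\tfrac43\phi(0)^2=\tfrac2{3\pi}>0.21.$$
On the other hand, (11) gives $-W=\frac12\mathbf E[Y\phi(Y);Y<\infty]\le\frac12\phi(1)<0.13$. This proves (12) for large $R$.

**Step 4: proof of part 4.** Let $F(x)=x(Ax+N-P)+Nx+W$. For $x\ge x_1$ we have $Ax+N-P\ge P$, so $F(x)\ge(P+N)x_1+W>0$ by (12). By continuity there are $x_0\in(0,x_1)$ and $\delta>0$ with $F\ge\delta$ on $[x_0,\infty)$.

For $0<a<\ell$, put $x(a)=\frac1a\int_0^a\rho\le C$. By (8), as $a\downarrow0$,
$$\beta(a)/a=Ax(a)+N-P+o(1),\qquad\gamma(a)/a=Nx(a)+W+o(1).$$
Since $\rho=-\gamma/\beta$,
$$a\,x'(a)=\rho(a)-x(a)=-\frac a{\beta(a)}\big(F(x(a))+o(1)\big).$$
As $0<\beta(a)\le Ca$, there is $\delta'>0$ such that $x'(a)\le-\delta'/a$ whenever $a$ is small and $x(a)\ge x_0$. If $x(a)\ge x_0$ held at one such $a$, then $x$ would stay above $x_0$ on $(0,a)$ and tend to infinity at $0$. This contradicts $x\le C$. Hence $x(a)<x_0$ for all small $a$, and
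$$\limsup_{a\downarrow0}\beta(a)/a\le Ax_0+N-P<Ax_1+N-P=P.\qquad∎$$

## C Proof of Lemma 4.2

Let $\rho$ be the density from Lemma B.1. Constants may now also depend on $R$, and $P$ again denotes a function. By the smoothing used in Lemma A.1, we may assume that $q$ has a density. Put
$$\Delta=Q-Q^*,\qquad d(q)=\int\operatorname{dist}(a,I)\,q(da)=\int_{J\setminus I}|\Delta|.$$

### C.1 Linearization

Define $\mathcal L\Delta(a)=\beta(a)\Delta(a)-\int K(a,b)\Delta(b)\,db$. We have $S_q-S=-\operatorname{sgn}(b-a)(\Delta(b)-\Delta(a))$, so $\mathcal L\Delta$ is the term of $u_0(\cdot\,;q)$ that is linear in $\Delta$.

At $t=0$ we have $\partial_tk_t=-(k_a+k_b)$. After integration by parts, the derivative of $u_t(a;\rho)$ in $t$ is $-\gamma(a)-\int K(a,b)\rho(b)\,db$. On $I$ this equals $\mathcal L\rho(a)$, because $-\gamma=\beta\rho$. Taylor's theorem applied to (4) therefore gives, for almost every $a\in I$,
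$$u_t(a;q)=u^*+\mathcal L(\Delta+t\rho)(a)+O\big(\Delta(a)^2+\|\Delta\|^2+t^2\big).\tag{13}$$

For $\psi$ supported in $I$, the adjoint of $\mathcal L$ is $\mathcal L^*\psi(b)=\beta(b)\psi(b)-\int_IK(a,b)\psi(a)\,da$.

### C.2 The Tilt

**Lemma C.1.** *There is a bounded function $\psi$ supported in $I$, with $\int\psi=0$, such that $\mathcal L^*\psi=1$ almost everywhere on $I$.*

*Proof.* Let $\mathrm{Lip}$ be the Banach space of Lipschitz functions on $I$, and let $\mathrm{Lip}_0$ be the subspace of functions vanishing at $\pm\ell$. We look for $\psi=\Psi'$ with $\Psi\in\mathrm{Lip}_0$.

As a function of $a$, the kernel $K(a,b)$ jumps by $-P(b)$ at $a=b$. Elsewhere its derivative is
$$K_a=(n-1)\operatorname{sgn}(b-a)\,k_aS^{n-2}+(n-1)(n-2)\,kS^{n-3}\rho(a).$$
Integration by parts gives
$$\mathcal L^*\Psi'=\beta\Psi'-P\Psi+\mathcal R\Psi,\qquad\mathcal R\Psi(b)=\int_IK_a(a,b)\Psi(a)\,da.$$
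On each side of the diagonal, $K_a$ is bounded and uniformly Lipschitz in $b$. Hence $\|\mathcal R\Psi\|_{\mathrm{Lip}}\le C\sup|\Psi|$.

We first solve $\beta\Psi'-P\Psi=F$ for $F\in\mathrm{Lip}$. Put $G=F/P$, and for $0<a\le s\le\ell$ put $E(a,s)=\exp(-\int_a^sP/\beta)$. Define
$$e(a)=G(\ell)E(a,\ell)-\int_a^\ell G'(s)E(a,s)\,ds,\qquad\Psi=e-G.$$
Then $\Psi(\ell)=0$ and $\Psi'=Pe/\beta$, which is the required equation on $(0,\ell]$.

By part 4 of Lemma B.1, there is $\delta>0$ with $P(a)/\beta(a)\ge(1+\delta)/a$ near $0$. Together with part 3, this gives $E(a,s)\le C(a/s)^{1+\delta}$. Therefore $|e(a)|\le Ca\|F\|_{\mathrm{Lip}}$, and part 3 gives $|\Psi'|\le C\|F\|_{\mathrm{Lip}}$.

The reflected construction works on $[-\ell,0)$, and both halves tend to $-G(0)$ at the origin. We have thus defined a bounded linear solution operator $\mathcal G:\mathrm{Lip}\to\mathrm{Lip}_0$.

It remains to solve $\Psi+\mathcal G\mathcal R\Psi=\mathcal G1$. By the Arzelà–Ascoli theorem, $\mathcal G\mathcal R$ is compact on $\mathrm{Lip}_0$. By the Fredholm alternative, it suffices to show that $\Psi+\mathcal G\mathcal R\Psi=0$ forces $\Psi=0$.

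Such a $\Psi$, extended by zero, has $\mathcal L^*\Psi'=0$ on $I$, so $\int\Psi'\,\mathcal L\Psi=0$. By part 1 of Lemma B.1, $\rho+\varepsilon\Psi'$ is a probability density for small $\varepsilon>0$. Lemma A.1 and (13) give
$$c\,\varepsilon^2\|\Psi\|^2\le-\varepsilon\int\big(u_0(\cdot\,;\rho+\varepsilon\Psi')-u\big)\Psi'=-\varepsilon^2\int\Psi'\,\mathcal L\Psi+O(\varepsilon^3)=O(\varepsilon^3).$$
Hence $\Psi=0$. ∎

### C.3 Completing the Proof

Integrate (13) against $\psi$. The function $\mathcal L^*\psi$ equals $1$ on $I$ and is bounded on $J$. Also $\int\rho=1$ and $\int_J\Delta=-\mathrm{mean}(q)$. Therefore
$$\int\psi(a)\,u_t(a;q)\,da=t-\mathrm{mean}(q)+O\big(d(q)+\|\Delta\|^2+t^2\big).\tag{14}$$

Next, Lemma A.1 gives
$$U_t(\rho,q)-U_t(q,q)\ge c\|\Delta\|^2-\int u_t(a;\rho)\,d\Delta(a).$$
By part 2 of Lemma B.1, $-\int u\,d\Delta\ge c\,d(q)$. The first formula in (8), applied with the kernel $k_t-k$, shows that $u_t(\cdot\,;\rho)-u$ has Lipschitz constant at most $C|t|$. After integration by parts, its integral against $d\Delta$ is at most $C|t|\,\|\Delta\|$ in absolute value. Hence
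$$U_t(\rho,q)-U_t(q,q)\ge c\big(\|\Delta\|^2+d(q)\big)-Ct^2.\tag{15}$$

Put $\rho_\pm=\rho\pm\varepsilon\psi$. For small $\varepsilon>0$ these are probability densities on $I$, which lies in $[-(L-B),L-B]$ by (3). Add $\pm\varepsilon$ times (14) to (15). If $\varepsilon$ is small enough, (15) absorbs the error terms in $d(q)$ and $\|\Delta\|^2$, with at least $\varepsilon\|\Delta\|^2$ left over. This is (1) with $c=\varepsilon$. ∎

## D Proofs from Section 5

### D.1 Proof of Theorem 5.1

By the compactness in Appendix A.2, we may pass to a subsequence with $\sigma_n\to\sigma$, where $\sigma$ might predict $\infty$. Fix an algorithm $\tau$ and a state $\omega$, and drop $\omega$ from the notation.

Since $v\ge0$, we obtain a lower bound on the payoff of $\tau$ against $\sigma_n$ by ignoring ties and the singular part of $q^\tau$. Write its prediction as $y+s/n$. Then $n$ times its payoff is at least
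$$\int_{\mathbb R}ds\int_{\mathbb R}p(y)\,\dot q^\tau\big(y+\tfrac sn\big)\,v\big(\tfrac sn\big)\Big(1-\frac{x_n(y)}n\Big)^{n-1}dy,\qquad x_n(y)=n\,q^{\sigma_n}\big([y-\tfrac{|s|}n,\,y+\tfrac{|s|}n]\big).$$
For fixed $s$, the measures $x_n(y)\,dy$ converge vaguely on $\mathbb R$ to $2|s|\,q^\sigma$. We claim that for every integrable $g\ge0$,
$$\liminf_n\int g\,e^{-x_n}\ge\int g\,e^{-2|s|\dot q^\sigma}.\tag{16}$$

By approximation in $L^1$, we may take $g$ continuous with compact support. For continuous $\chi:\mathbb R\to[0,1]$, convexity gives $e^{-x}\ge\chi-\chi\ln\chi-\chi x$. So the left side of (16) is at least
$$\int g\,(\chi-\chi\ln\chi)\,dy-2|s|\int g\chi\,dq^\sigma.$$
Choose a sequence of such $\chi$ that converges to $e^{-2|s|\dot q^\sigma}$ Lebesgue-almost everywhere, and to $0$ almost everywhere for the singular part of $q^\sigma$. Dominated convergence gives (16).

The difference $(1-x/n)^{n-1}-e^{-x}$ tends to zero uniformly on $[0,n]$. For each $j$, the functions $p\cdot\min\{\dot q^\tau(\cdot+s/n),j\}$ converge in $L^1$ to $p\cdot\min\{\dot q^\tau,j\}$. Apply (16) and let $j\to\infty$. The inner integral in the payoff bound then has lower limit at least $\int p\,\dot q^\tau e^{-2|s|\dot q^\sigma}$.

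Now apply Fatou's lemma in $s$ and $\omega$, and use $\int e^{-2|s|x}\,ds=1/x$. The lower limit of $n$ times the payoff of $\tau$ is at least the left side of (2). The equilibrium payoff is at most $1/n$, so (2) holds.

Taking $\tau$ to be a standard normal prediction shows that $\dot q^\sigma_\omega(y)>0$ almost surely. Suppose $\sigma$ predicted $\infty$ with positive probability. Replacing $\infty$ by a standard normal prediction would give a $\tau$ that violates (2). So $\sigma$ has real predictions, and the convergence is weak convergence on $\mathbb R$ for almost every $\omega$.

Since $\ln r\le r-1$, condition (2) implies $\mathbf E\ln(\dot q^\tau_\omega(y)/\dot q_\omega^\sigma(y))\le0$. Hence $\sigma$ minimizes the Kullback–Leibler bias.

Finally, suppose $\sigma$ and $\tau$ both satisfy (2). The ratio $r$ in (2) then has $\mathbf E[r+1/r]\le2$, so $r=1$ almost surely. If $p_\omega>0$, the absolutely continuous parts of $q_\omega^\sigma$ and $q_\omega^\tau$ agree. If one of these parts has mass one, then the laws agree. ∎

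### D.2 Proof of Corollary 5.2

The prediction law of any algorithm is continuous in $z$. By Theorem 5.1, it therefore suffices to verify (2) for the stated algorithms. In the first case $q_z=p_z$, and (2) is immediate.

Consider the second case. The ratio $T_\lambda/V_\lambda$ is positive, continuous and increasing in $\lambda$, and it is below $1$ at $\lambda=0$. So the equation has a unique root in $(0,\lambda^*)$. Write $w,T,V$ for the values at this root, and note that $T<V$.

The prediction law is $q_z=\mathcal N(w^\top z,V)$. For any algorithm $\tau$, the left side of (2) is at most
$$\mathbf E\int\frac{p_z(a)}{q_z(a)}\,q_z^\tau(da)=\int dD\int G(D,a)\,\tau(da\mid D).$$
Here $G(D,a)$ is a constant multiple of $\int e^{-\Gamma/2}\,dz$, with
$$\Gamma=z^\top\Sigma^{-1}z+\frac{|D-z|^2}{\lambda^*}+\frac{(a-w_0^\top z)^2}{s^2}-\frac{(a-w^\top z)^2}V.$$
This upper bound equals $1$ for the algorithm $a=w^\top D$. It is thus enough to show that $a=w^\top D$ maximizes $G(D,\cdot)$.

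By the Cauchy–Schwarz inequality,
$$(a-w^\top z)^2\le T\Big(z^\top\Sigma^{-1}z+\frac{(a-w_0^\top z)^2}{s^2}\Big).$$
Since $T<V$, the quadratic $\Gamma$ is strictly convex in $(z,a)$. So $G$ is proportional to $\exp(-\frac12\min_z\Gamma)$, and it is maximized at the $a$-coordinate of the stationary point of $\Gamma$. With $e=a-w^\top z$, the stationarity conditions are
$$\frac{a-w_0^\top z}{s^2}=\frac eV,\qquad\frac{D-z}{\lambda^*}=\Sigma^{-1}z-\frac eV\,(w_0-w).$$

The identity $w_0-w=\lambda\Sigma^{-1}w$ gives $w^\top(w_0-w)=(T-s^2)/\lambda$. Together with the first condition, it also gives $w^\top\Sigma^{-1}z=e(1-s^2/V)/\lambda$. Multiplying the second condition by $w^\top$, we find
$$\frac{w^\top(D-z)}{\lambda^*}=\frac e\lambda\Big(1-\frac TV\Big)=\frac e{\lambda^*}.$$
Hence $a=w^\top z+e=w^\top D$. ∎
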